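\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\title{Life periods of subcritical branching processes with immigration in random environment: exact tails in all three regimes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Li, Vatutin and Zhang found three regimes for the tail of the life period of a subcritical branching process with immigration in a random environment. In the boundary regime they obtained only the estimate $o(\gamma^n)$. We find the exact asymptotics in this regime; it is $C\gamma^n n^{-1/2}$ when the tilted environment has finite variance. For environments attracted to a stable law we identify the sharp moment conditions on immigration and reproduction. Under stronger moment conditions we remove the attraction assumption altogether, and we also cover environments for which the tilted random walk has negative drift. The proofs use a convolution inequality for local probabilities of random walks and a comparison lemma for renewal sequences, neither of which requires regular variation.
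\end{abstract}

\section{Introduction and statement of main results}

A population fed by immigration may die out and be founded again many times. The time from a founding to the next extinction is called a life period. We determine the tail of its distribution when reproduction is subcritical and changes at random between generations.

The model is that of \cite{DLVZ,LVZ}. Let $F$ and $G$ be independent random probability measures on $\{0,1,2,\ldots\}$, identified with their generating functions. The environment is a sequence $(F_n,G_n)$, $n\ge1$, of independent copies of $(F,G)$. Given the environment, the variables $\xi_{ni}$ and $\eta_n$ are independent, with laws $F_n$ and $G_n$ respectively. Starting from an integer $W_0\ge1$ that is independent of everything else, put
\[
T_n:=\xi_{n1}+\ldots+\xi_{nW_{n-1}},\qquad W_n:=(T_n+\eta_n)I\{T_n>0\}.
\]
The life period is $\zeta:=\min\{n\ge1:W_n=0\}$, and we study the annealed probability $R_n:=\bP(\zeta>n)$.

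Write $\xi$ and $\eta$ for variables with conditional laws $F$ and $G$, and let $m:=F'(1)$. We assume throughout that $0<m<\infty$ a.s. and $\bP(\eta>0)>0$. The associated random walk $S_n$ starts at $S_0=0$ and has increments $X_n:=\log F_n'(1)$, which are copies of $X:=\log m$.

Let $g(s):=\bE[s^\eta]$, $g^*(s):=\bE[s^{W_0}]$, $s_0:=0$, $s_k:=F_k(s_{k-1})$, and
\[
h_n:=\bE\Big[(1-g(s_n))\prod_{k=1}^{n-1}g(s_k)\Big],\qquad
h_n^*:=\bE\Big[(1-g^*(s_n))\prod_{k=1}^{n-1}g(s_k)\Big].
\]
In the notation of \cite{LVZ} these are $H_{n-1}$ and $H^*_{n-1}$. They determine $R_n$ through the renewal equation of \cite{DLVZ},
\begin{equation}
R_n=h_n^*+\sum_{k=1}^{n-1}h_kR_{n-k},\qquad n\ge1. \label{ren}
\end{equation}

\textbf{Hypothesis B1}. We have $-\infty\le\bE[X]<0$, and $\bE[e^{tX}]<\infty$ for some $t>0$. If $\delta\in(0,1]$ denotes the point at which $\bE[e^{tX}]$ attains its minimum over $[0,1]$, then $\bE[\eta^t+W_0^t]<\infty$ for all $t\in(0,\delta)$.

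\medskip
Set
\[
\gamma:=\bE[e^{\delta X}]<1,\qquad \Theta:=\sum_{n=1}^\infty\gamma^{-n}h_n\in(0,\infty].
\]
Let $\PP$ be the measure under which the law of each $F_n$ is multiplied by the density $\gamma^{-1}e^{\delta X_n}$, the rest of the construction being unchanged. Then $\EE[e^{-\delta X}]=\gamma^{-1}$ and $-\infty<\EE[X]\le0$. For $\delta=1$ the process is strongly subcritical if $\EE[X]<0$ and intermediate subcritical if $\EE[X]=0$. For $\delta<1$ it is weakly subcritical if $\EE[X]=0$. The fourth possibility, $\delta<1$ and $\EE[X]<0$, is excluded in \cite{LVZ} and allowed here.

Let $U(x)$ and $V(x)$, $x\ge0$, be the right-continuous renewal functions of the strict descending and the strict ascending ladder heights of $S$ under $\PP$, with $U(0)=V(0)=1$. Let $\hat\xi$ be the size-biased offspring number, so that $\PP(\hat\xi=j\,|\,F)=jF(\{j\})/m$, and put
\[
\Lambda:=\log^+\frac{\hat\xi}{1+m}.
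\]
Our moment conditions on immigration and reproduction are
\begin{gather}
\bE[\eta^\delta\log^+\eta]<\infty, \label{imm}\\
\EE[(\Lambda+X^+)V(\Lambda)]<\infty. \label{off}
\end{gather}
They will be used together with the following assumption.

\medskip
\textbf{Hypothesis B2}. The process is weakly subcritical, $X$ is nonlattice, and $\bE[W_0^\delta\log W_0]<\infty$. Under $\PP$, for some increasing sequence $a_n$, the variables $S_n/a_n$ converge in distribution to a stable law of index $\alpha\in(1,2]$.

\medskip
The next assumption is an alternative to B2, (\ref{imm}) and (\ref{off}). It puts no regularity condition on the tails of $X$.

\medskip
\textbf{Hypothesis B3}. We have $\delta<1$, $X$ is nonlattice, and for some $b\in(0,1-\delta]$ and $C<\infty$,
\[
\bE[\eta^{\delta+b}+W_0^{\delta+b}]<\infty,\qquad \bE[\xi^{1+b}\,|\,X]\le Cm(1+m)^b\quad\text{a.s.}
\]

When $\delta<1$ and $\EE[X]<0$, a long life begins with an exceptionally fertile generation. The constant in the asymptotics then depends on the shape of its offspring law, and in this case we need one more assumption.

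\medskip
\textbf{Hypothesis B4}. For every $\lambda>0$ the conditional law of $F(1-\lambda/m)$ given $X=x$ has a weak limit as $x\to\infty$.

\medskip
Poisson and geometric offspring laws satisfy B4 and the offspring condition in B3, whatever the law of $X$.

\begin{theorem}\label{T1}
Assume B1, and let $n\to\infty$.

1) If $\Theta>1$, the equation $\sum_kh_kr^k=1$ has a unique root $r\in(1,\gamma^{-1})$, and
\[
\bP(\zeta>n)\sim\frac{\sum_kh_k^*r^k}{\sum_kkh_kr^k}\,r^{-n}.
\]
Moreover, $\Theta=\infty$ whenever $\delta=1$ and $\EE[\Lambda V(\Lambda)]<\infty$.

Suppose further that either B2, (\ref{imm}) and (\ref{off}) hold, or B3 holds.

2) If $\Theta<1$, then for some $C\in(0,\infty)$
\begin{equation}
\bP(\zeta>n)\sim C\,\frac{\bP(S_n\ge0)}{n}. \label{as2}
\end{equation}
When $\EE[X]<0$ we also assume B4 here. Without B4 the two sides of (\ref{as2}) are still of the same order.

3) If $\Theta=1$, then for some $C\in(0,\infty)$
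\begin{equation}
\bP(\zeta>n)\sim C\gamma^n\,\PP(S_1<0,\ldots,S_n<0). \label{as3}
\end{equation}

Under B2 the right-hand sides of (\ref{as2}) and (\ref{as3}) are asymptotic to positive multiples of $\gamma^n/(na_n)$ and $\gamma^na_n/n$ respectively.
\end{theorem}

Each of the conditions (\ref{imm}) and (\ref{off}) is necessary when the other holds.

\begin{theorem}\label{T2}
Assume B1, B2 and $\Theta\le1$, and suppose that exactly one of (\ref{imm}) and (\ref{off}) fails. Then (\ref{as2}) for $\Theta<1$, and (\ref{as3}) for $\Theta=1$, are false for every $C\in(0,\infty)$. For $\Theta<1$, the sequence $na_n\gamma^{-n}\bP(\zeta>n)$ tends to infinity if (\ref{imm}) fails and to zero if (\ref{off}) fails.
\end{theorem}

\begin{remark}\label{Rem}
Suppose that $\EE[X]=0$ and $\EE[X^2]<\infty$. Then $V$ grows linearly, and (\ref{off}) is equivalent to $\bE[m^{\delta-1}\xi(\log^+\xi)^2]<\infty$. The rates in points 2) and 3) are $\gamma^nn^{-3/2}$ and $\gamma^nn^{-1/2}$.

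All three regimes occur. For every law of $F$ with $\delta<1$, each of the relations $\Theta<1$, $\Theta=1$, $\Theta>1$ holds for Poisson immigration with a suitable mean.
\end{remark}

Life periods in a constant environment were studied by Zubkov \cite{Zub}, and in a critical random environment by Dyakonova, Li, Vatutin and Zhang \cite{DLVZ}. The closest earlier result is Theorem 1 of Li, Vatutin and Zhang \cite{LVZ}. It assumes finite means of $\eta$ and $W_0$ and, outside the strongly subcritical case, attraction to a stable law. It gives the asymptotics in points 1) and 2), and the bound $o(\gamma^n)$ for $\Theta=1$. Probabilities of the type of $h_n$, with one immigrant per generation, are also studied in \cite{VD}. Shklyaev \cite{Shk} recently proved purely exponential asymptotics, as in point 1), for a wider class of chains. He leaves the two remaining regimes for future work.

The arXiv version of \cite{LVZ} puts no condition on $F$ beyond those on $X$ in the weakly subcritical case. Theorem \ref{T2} shows that such a condition is needed; it is required where the limit of a nonnegative martingale is taken there to be nonzero. For an example, let $X$ be normal with mean $-1/2$ and variance one. Let $F$ be the Poisson mixture with parameter $mY$, where $Y$ has a fixed law with $\bE[Y]=1$ and $\bE[Y(\log^+Y)^2]=\infty$. With Poisson immigration of small mean we get $\Theta<1$ and $R_n=o(\gamma^nn^{-3/2})$.

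The customary assumption \cite{ABKV,LVZ} on reproduction is $\EE[(\log^+\vartheta(a))^{\alpha+\varepsilon}]<\infty$, where $\vartheta(a):=m^{-2}\sum_{j\ge a}j^2F(\{j\})$. Since $\EE[e^\Lambda|F]\le a+\vartheta(a)$, it gives $\EE[\Lambda^{\alpha+\varepsilon}]<\infty$, and then (\ref{off}) by H\"older's inequality and (\ref{aV}) below. In the strongly subcritical case $V$ is bounded, and the condition in point 1) is $\bE[\xi\log^+\xi]<\infty$.

Theorem \ref{TB} below also applies without immigration. It then gives the asymptotics of the survival probability, found by Afanasyev, B\"oinghoff, Kersting and Vatutin \cite{ABKV} under attraction to a stable law. For $\EE[X]<0$ that probability was studied by Bansaye and Vatutin \cite{BV}, who assume that $X$ has a regularly varying density under $\PP$. Hypothesis B4 is modelled on assumptions in \cite{BV,VZ}. Condition (\ref{off}) is analogous to the criterion of A\"id\'ekon \cite{Aid} and Chen \cite{Chen} for the derivative martingale of a branching random walk. The three regimes parallel those of homogeneous pinning models \cite{Gia}.

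We do not treat lattice $X$ in points 2) and 3), nor the case of \cite{VZ}, in which $\bE[e^{tX}]=\infty$ for all $t>0$.

Below, B1 is always in force. The letters $c$ and $C$ stand for positive constants whose values may change, and $\asymp$ means that a ratio is bounded away from zero and infinity. For a sequence $(t_n)$ we write $t(s):=\sum_nt_ns^n$.

\section{Auxiliary results}

As in \cite{LVZ}, we treat $h_n$ and $h_n^*$ together. Let $B$ be the generating function of a variable $\nu$ with $\bP(\nu>0)>0$, and put
\[
\Psi_n:=(1-B(s_n))\prod_{k=1}^{n-1}g(s_k),\qquad B_n:=\EE[\Psi_ne^{-\delta S_n}].
\]
For $B=g$ and $B=g^*$ the sequence $B_n$ becomes
\[
t_n:=\gamma^{-n}h_n\quad\text{and}\quad t_n^*:=\gamma^{-n}h_n^*.
\]

We first recall some fluctuation theory \cite{BD,Fel,Spi}. Let $M_n:=\max_{0\le k\le n}S_k$ and $L_n:=\min_{0\le k\le n}S_k$. For $\theta,\theta'>0$ and $0\le s\le1$, Spitzer's identity reads
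\begin{equation}
\sum_{n\ge0}s^n\EE\big[e^{-\theta M_n-\theta'(M_n-S_n)}\big]
=\exp\Big\{\sum_{n\ge1}\frac{s^n}{n}\EE\big[e^{-\theta S_n^+-\theta'S_n^-}\big]\Big\}. \label{Sp}
\end{equation}
At $s=1$ both sides equal $c_0\hat V(\theta)\hat U(\theta')$. Here hats denote Laplace--Stieltjes transforms and $c_0:=\exp\{\sum_n\PP(S_n=0)/n\}$. Inverting the transform, and doing the same for $-S$, we obtain for every interval $I$ of length $|I|$
\begin{equation}
\begin{split}
\sum_{n\ge0}\PP(M_n\le x,\ x-S_n\in I)&\le c_0V(x)U(|I|),\\
\sum_{n\ge0}\PP(L_n\ge-x,\ x+S_n\in I)&\le c_0U(x)V(|I|).
\end{split}\label{Gr}
\end{equation}
The functions $U$ and $V$ are subadditive. Since $\PP(X<-x)\le\gamma^{-1}e^{-\delta x}$, the second bound with $x=0$ shows that the descending ladder height has finite mean. Thus
\[
U(x)\asymp1+x,\qquad V(x)\le C(1+x).
\]
Further, $\EE[V(x-X);X\le x]=V(x)$. If $\EE[X]=0$, then also $\EE[U(x+X);X\ge-x]=U(x)$. These identities define probability measures $\PP_x^-$ and, when $\EE[X]=0$, $\PP_x^+$. For $x\ge0$ and a function $O_n$ of $F_1,\ldots,F_n$ they are given by
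\[
\EE_x^-[O_n]:=\frac{\EE[O_nV(x-S_n);M_n\le x]}{V(x)},\quad
\EE_x^+[O_n]:=\frac{\EE[O_nU(x+S_n);L_n\ge-x]}{U(x)}.
\]

Next we compare $y_k:=1-s_k$ with $e^{S_k}$. For $y\in(0,1]$ let
\[
\rho(F,y):=\frac{1-F(1-y)}{my}=\EE\Big[\frac{1-(1-y)^{\hat\xi}}{\hat\xi y}\,\Big|\,F\Big]\in(0,1].
\]
The second expression gives
\begin{equation}
\tfrac12\PP(\hat\xi y\ge2\,|\,F)\le1-\rho(F,y)\le\EE[\min(1,\hat\xi y)\,|\,F]. \label{rho}
\end{equation}
With $\rho_k:=\rho(F_k,y_{k-1})$ we have $y_k=\rho_ke^{X_k}y_{k-1}\le1$, so that
\begin{equation}
y_n=e^{S_n}\prod_{k=1}^n\rho_k\le e^{S_n-M_n}. \label{yn}
\end{equation}
Put $w_n:=\prod_{k=1}^n\rho_kg(s_k)$, and let $w_\infty$ be its decreasing limit.

Let $\bar\Lambda:=\Lambda+\log^+\eta+\mathsf e$, where $\eta$ and the standard exponential variable $\mathsf e$ are independent of each other and of $(F,\hat\xi)$. For real $u$ define
\[
\psi(F,u):=\PP(\bar\Lambda\ge u\,|\,F)=\EE\big[\min(1,e^{\Lambda+\log^+\eta-u})\,\big|\,F\big],
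\]
\[
\psi_k^\pm(x):=\psi\big(F_k,\min(x\pm S_{k-1},x\pm S_k)\big).
\]
We have $\hat\xi\le e^\Lambda(1+m)$ and $1-g(1-y)\le\bE[\min(1,\eta y)]$. Hence (\ref{rho}) and (\ref{yn}) yield
\begin{equation}
(1-\rho_k)+(1-g(s_k))\le3e^x\psi_k^-(x),\qquad x\ge0. \label{loss}
\end{equation}

\begin{lemma}\label{Lloss}
1) If $\EE[\Lambda V(\Lambda)]<\infty$, then $\EE_x^-[\sum_k\psi_k^-(x)]<\infty$ and $\PP_x^-(w_\infty>0)>0$ for all $x\ge0$.

2) If $\EE[X]=0$ and (\ref{off}) holds, then $\EE_x^+[\sum_k\psi_k^+(x)]$ is finite and tends to zero as $x\to\infty$.
\end{lemma}

\textbf{Proof} A step of the walk $x-S$ from $z$ to $z-X\ge0$ contributes to the first sum only if $z\in[X^+,X^++\bar\Lambda]$. Therefore (\ref{Gr}) bounds the first expectation by $c_0\EE[U(\bar\Lambda)V(\bar\Lambda+X^-)]$. The function $\omega(z):=(1+z)V(z)$ satisfies $\omega(z+z')\le4(\omega(z)+\omega(z'))$ and $\omega(z)\le C(1+z)^2$, so this bound is finite. On the event $\{X_1<0\}$ we have $s_1>0$, and then all factors of $w_\infty$ are positive. By (\ref{loss}), $w_\infty>0$ holds $\PP_x^-$-a.s. on this event, which has positive probability.

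Denote the second sum in (\ref{Gr}) by $\mathcal G(x,I)$. In the same way,
\[
\EE_x^+\Big[\sum_k\psi_k^+(x)\Big]\le\EE\Big[U(\bar\Lambda+X^+)\frac{\mathcal G(x,[X^-,X^-+\bar\Lambda])}{U(x)}\Big].
\]
The integrand is at most $C\big(\omega(\bar\Lambda)+X^+V(\Lambda)+X^+V(\bar\Lambda-\Lambda)\big)$, which is integrable. For a bounded interval $I$, stopping at the first visit to $I$ shows that $\mathcal G(x,I)$ is bounded in $x$. Since $U(x)\to\infty$, dominated convergence gives 2). \qed

\subsection{Weakly subcritical case and the case of negative tilted drift}

Throughout this subsection $\delta<1$ and $X$ is nonlattice. Put
\[
q_0:=1,\qquad q_n:=\frac1{2n}\EE[e^{-|S_n|}].
\]
Points 1) and 2) of the next lemma are a form of Stone's ratio limit theorem \cite{Sto}, for which we include a short proof. Point 3) is what replaces regular variation. It makes $(q_n)$ subexponential, a property that is taken as an assumption for similar sequences in \cite{DS}. For skip-free walks this property follows from the cyclic lemma and the ratio limit theorem, as is familiar in the theory of conditioned trees \cite{Jan}.

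\begin{lemma}\label{Lq}
1) $q_{n+1}\sim q_n$.

2) $\EE[e^{-\theta|S_n|};S_n\in I]\sim nq_n\int_Ie^{-\theta|x|}dx$ for every $\theta>0$ and every nondegenerate interval $I$, bounded or not.

3) $q_kq_{n-k}\le Ck^{-3/2}q_n$ for $1\le k\le n/2$.
\end{lemma}

\textbf{Proof} Fix $\theta>0$ and let $P_n(y):=\EE[e^{-\theta|S_n-y|}]$. The functions $\log P_n$ are $\theta$-Lipschitz. As $\delta$ is an interior minimum point, $\EE[e^{tX}]\ge1$ for all real $t$. By Cram\'er's theorem, $\PP(|S_n|<\varepsilon n)=e^{-o(n)}$ for each $\varepsilon>0$. Hence $P_n(y)=e^{-o(n)}$.

For bounded $\varphi$, the average of $\varphi(X_1),\ldots,\varphi(X_n)$ deviates from its mean by more than $\varepsilon$ with exponentially small probability. By symmetry,
\[
\EE[\varphi(X)P_{n-1}(y-X)]=\EE\Big[e^{-\theta|S_n-y|}\,\frac1n\sum_{i=1}^n\varphi(X_i)\Big]=(\EE[\varphi(X)]+o(1))P_n(y).
\]
Take for $\varphi$ indicators of shrinking neighbourhoods of a point $x$ in the support of $X$. This gives $P_{n-1}(y-x)\sim P_n(y)$. The set of $d$ such that $P_n(y+d)\sim P_n(y)$ for all $y$ is a closed group. It contains all differences of points of the support, so it is $\mathbb R$. Consequently $P_n(y)/P_n(0)\to1$ locally uniformly, and $P_{n-1}(0)\sim P_n(0)$. This proves 1).

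In the sense of distributions, $\theta^2P_n-P_n''=2\theta\,\PP(S_n\in\cdot)$. Thus $\PP(S_n\in dx)/P_n(0)\to\frac\theta2\,dx$ vaguely. Comparison with the case $\theta=1$ shows that $\PP(S_n\in dx)/(nq_n)\to dx$ and $P_n(0)\sim2nq_n/\theta$. These two relations give 2).

For 3), the triangle inequality gives
\[
4k(n-k)q_kq_{n-k}=\EE[e^{-|S_k|-|S_n-S_k|}]\le\EE[e^{-|S_n|/2}e^{-|S_k|/2}].
\]
Let $l:=\lfloor n/2\rfloor$ and choose $d>0$ with $p_0:=\PP(|X_1-X_2|\ge d)>0$. For $k\le l$ let $N_k$ be the number of $i\le k$ with $|X_i-X_{l+i}|\ge d$.

Interchange $X_i$ and $X_{l+i}$ with probability $1/2$, independently for $i\le k$. This preserves the law of the increments and the values of $S_n$ and $N_k$. It turns $S_k$ into a constant plus $\sum_{i\le k}\pm(X_i-X_{l+i})/2$ with random signs. By the Littlewood--Offord inequality of Erd\H{o}s \cite{Erd}, this sum falls in any open interval of length $d$ with probability at most $C(1+N_k)^{-1/2}$. The last expectation is therefore at most $C\EE[e^{-|S_n|/2}(1+N_k)^{-1/2}]$.

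The $l$ pairs are exchangeable given $S_n$ and $N_l$. So $N_k$ is conditionally hypergeometric, with mean $kN_l/l$ and variance at most $k$. On $\{N_l\ge p_0l/2\}$, Chebyshev's inequality gives $\EE[(1+N_k)^{-1/2}\,|\,S_n,N_l]\le Ck^{-1/2}$. The complement of this event has probability at most $Ce^{-cn}$. By 2) and $q_n=e^{-o(n)}$,
\[
k(n-k)q_kq_{n-k}\le Ck^{-1/2}nq_n+Ce^{-cn}\le Ck^{-1/2}nq_n,
\]
which is 3). \qed

Points 1) and 3) imply $q_k\le Ck^{-3/2}$. They also give, by dominated convergence, a convolution rule. If $d_n,d'_n\ge0$, $d_n\sim cq_n$ and $d'_n\sim c'q_n$, then
\begin{equation}
\sum_{k=0}^nd_kd'_{n-k}\sim\Big(c\sum_kd'_k+c'\sum_kd_k\Big)q_n. \label{conv}
\end{equation}
In particular $d_{n+1}\sim d_n$ and $d_n^{*2}\sim2d(1)d_n$. For such a sequence, Theorem 1 of Chover, Ney and Wainger \cite{CNW} states the following. If $\Phi$ is analytic in a neighbourhood of the disc $\{|z|\le d(1)\}$, then the coefficients of $\Phi(d(s))$ satisfy
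\begin{equation}
[s^n]\,\Phi(d(s))=\big(\Phi'(d(1))+o(1)\big)d_n. \label{cnw}
\end{equation}

Define
\[
Q_n(x,dz):=\PP(M_n\le x,\ x-S_n\in dz),\qquad f_n:=\PP(L_{n-1}\ge0,\ S_n<0).
\]
The next two lemmas adapt arguments of Hirano \cite{Hir} and of \cite[Section 2]{ABKV}.

\begin{lemma}\label{LQ}
1) For every $\theta>0$ there is a constant $C$ such that, for all $n$ and $x,z\ge0$,
\[
Q_n(x,[0,z])\le\PP(M_n\le x,\ M_n-S_n\le z)\le Cq_ne^{\theta(x+z)}.
\]

2) If $V$ is continuous at $x>0$, then $Q_n(x,dz)/q_n\to c_0V(x)U(z)\,dz$ vaguely on $[0,\infty)$.

3) $f_n\sim Cq_n$ for some $C\in(0,\infty)$.
\end{lemma}

\textbf{Proof} By (\ref{Sp}), Lemma \ref{Lq} and (\ref{cnw}),
\[
\EE\big[e^{-\theta M_n-\theta'(M_n-S_n)}\big]\sim q_n\Big(\frac1\theta+\frac1{\theta'}\Big)c_0\hat V(\theta)\hat U(\theta').
\]
Markov's inequality gives 1). The left-hand side is the Laplace--Stieltjes transform, at $\theta+\theta'$, of $x\mapsto\EE[e^{\theta'S_n};M_n\le x]$. The coefficient of $q_n$ on the right is the same transform of $x\mapsto c_0e^{\theta'x}V(x)\hat U(\theta')/\theta'$. By the extended continuity theorem, at continuity points of $V$,
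\[
\frac1{q_n}\int e^{-\theta'z}Q_n(x,dz)\to c_0V(x)\int_0^\infty e^{-\theta'z}U(z)\,dz.
\]
A second application of that theorem gives 2).

Letting $\theta'\to\infty$ in (\ref{Sp}) and using duality, we get
\[
\sum_{n\ge0}s^n\EE[e^{-\theta S_n};L_n\ge0]=\exp\Big\{\sum_{n\ge1}\frac{s^n}n\EE[e^{-\theta S_n};S_n\ge0]\Big\}.
\]
As before, $\EE[e^{-\theta S_n};L_n\ge0]/q_n\to c_0\int_0^\infty e^{-\theta z}V(z)\,dz$ for all $\theta>0$. The function $\PP(X<-z)$ is monotone and at most $\gamma^{-1}e^{-\delta z}$. Therefore $f_{n+1}/q_n\to c_0\int_0^\infty\PP(X<-z)V(z)\,dz$. \qed

Extend $V$ by zero to the negative half-line. Fix $A>0$ such that, for all $p\ge0$, $V$ is a.s. continuous at $A-S_p$. This excludes only countably many $A$. For $K>0$ set
\[
z_k:=A-S_k,\qquad E_n:=\{M_n\le A,\ z_n\le K\}.
\]
Let $F_i':=F_{n+1-i}$ be the reversed sequence, and mark all objects built from it by a prime. Then $z_{n-i}=z_n+S_i'$.

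\begin{lemma}\label{Lends}
Fix $p,j\ge0$. Let $\Phi(z)=\Phi(F_1,\ldots,F_p;F_1',\ldots,F_j';z)$ be bounded and measurable. Suppose that it is continuous at almost every $z$ when the other arguments are fixed, and that it vanishes unless $X_1',\ldots,X_j'\le N$, for some $N>0$. Then
\[
\frac{\EE[\Phi(z_n);E_n]}{q_n}\to c_0\int_0^K\EE\big[\Phi(z)V(A-S_p)U(z+S_j');M_p\le A,\ L_j'\ge-z\big]dz,
\]
where the two blocks on the right are independent. If $\EE[X]=0$, the restriction involving $N$ may be dropped, and the limit equals
\[
c_0V(A)\int_0^KU(z)\,(\EE_A^-\otimes\EE_z^+)[\Phi(z)]\,dz.
\]
\end{lemma}

\textbf{Proof} Condition on the two blocks. On $\{M_p\le A\}$ the conditional expectation of $\Phi(z_n)I\{E_n\}$ is
\[
\int Q_{n-p-j}(z_p,du)\,\Phi(u-S_j')\,I\{-L_j'\le u-S_j'\le K\}.
\]
After division by $q_n$ it converges a.s., by Lemma \ref{LQ}, and the substitution $z=u-S'_j$ gives the asserted form. It is dominated by a multiple of $I\{M_p\le A\}Q_{n-p-j}(z_p,[0,K+jN])/q_n$. This majorant converges a.s., and its mean $Q_{n-j}(A,[0,K+jN])/q_n$ converges to the mean of the limit, because $V$ is harmonic. The generalized dominated convergence theorem proves the first claim.

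Let $\EE[X]=0$, take $\Phi=I\{X_1',\ldots,X_j'\le N\}$, and let $N\to\infty$. Since $U$ is harmonic, the limit above tends to $c_0V(A)\int_0^KU(z)\,dz=\lim\PP(E_n)/q_n$. The event that some $X_i'$, $i\le j$, exceeds $N$ is thus negligible for large $N$. \qed

Under B2 we need three further facts. First, the local limit theorem gives $q_n\sim C/(na_n)$. Second, Proposition 2.3 of \cite{ABKV}, applied to $-S$ and to $S$, gives uniformly in $n$ and $x,z\ge0$
\begin{equation}
\begin{split}
Q_n(x,[z,z+1])&\le Cq_nV(x)U(z),\\
\PP(L_n\ge-x,\ x+S_n\in[z,z+1])&\le Cq_nU(x)V(z).
\end{split}\label{loc}
\end{equation}
Third, $\EE[e^{-|S_k|/a_n}]\le\min(1,Ca_n/a_k)$ by the local limit theorem. So (\ref{Sp}) with $s=1$ and $\theta=\theta'=1/a_n$ yields
\begin{equation}
a_nV(a_n)\le C\hat U(1/a_n)\hat V(1/a_n)\le Cn. \label{aV}
\end{equation}
The last argument is also valid for $\delta=1$.

\begin{lemma}\label{Lmid}
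If B2 and (\ref{off}) hold, or if B3 holds, then
\[
\lim_{p\to\infty}\limsup_{n\to\infty}\frac1{q_n}\EE\Big[\sum_{k=p+1}^{n-p}\psi_k^-(A);E_n\Big]=0.
\]
\end{lemma}

\textbf{Proof} Assume B2 and (\ref{off}). For $k\le n/2$ we have $Q_{n-k}(z_k,[0,K])\le Cq_nV(z_k)$ by (\ref{loc}). By the Markov property these $k$ contribute at most $Cq_n\EE_A^-[\sum_{k>p}\psi_k^-(A)]$.

For $k>n/2$ we reverse time. On $E_n$ the walk $K+S_i'$ stays nonnegative, ends in $[0,K+A]$, and exceeds $z_{n-i}$ by at most $K$. Also $\psi(F,u-K)\le e^K\psi(F,u)$. The second bound in (\ref{loc}) shows that these $k$ contribute at most $Cq_n\EE_K^+[\sum_{i>p}\psi_i^+(K)]$. Lemma \ref{Lloss} now gives the claim.

Under B3 we have, for all real $u$,
\begin{equation}
\EE[\psi(F,u)\,|\,X]\le Ce^{-bu}. \label{exp1}
\end{equation}
Point 1) of Lemma \ref{LQ} with $\theta=b/3$ gives
\begin{equation}
\EE[e^{-bz_k};E_n]=\int Q_k(A,dz)e^{-bz}Q_{n-k}(z,[0,K])\le Cq_kq_{n-k}. \label{exp2}
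\end{equation}
Conditioning on the walk, we bound the expectation in the lemma by $C\sum_{k=p}^{n-p}q_kq_{n-k}$. By Lemma \ref{Lq} this is at most $Cq_np^{-1/2}$. \qed

\begin{theorem}\label{TB}
1) Assume either B2, (\ref{off}) and $\bE[\nu^\delta\log^+\nu]<\infty$, or B3 and $\bE[\nu^{\delta+b}]<\infty$. Then $B_n\asymp q_n$. If, in addition, $\EE[X]=0$ or B4 holds, then $B_n/q_n$ converges.

2) If B2 and (\ref{off}) hold and $\bE[\nu^\delta\log^+\nu]=\infty$, then $B_n/q_n\to\infty$.

3) If B2 holds, (\ref{off}) fails and $\bE[\nu^\delta\log^+\nu]<\infty$, then $B_n/q_n\to0$.
\end{theorem}

The proof allows $g\equiv1$. With $B(s)=s$, the number $\gamma^nB_n$ is then the survival probability of the process without immigration.

\medskip
\textbf{Proof} \emph{Step 1: truncation.} For $z\ge0$ let
\[
\phi(z):=e^{\delta z}\big(1-B(1-e^{-z})\big)\asymp e^{\delta z}\,\bE[\min(1,\nu e^{-z})].
\]
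Then $\int_0^\infty(1+z)\phi(z)\,dz$ is finite if and only if $\bE[\nu^\delta\log^+\nu]<\infty$. Also $\phi(z)\le Ce^{-bz}$ if $\bE[\nu^{\delta+b}]<\infty$. By (\ref{yn}),
\[
\Psi_ne^{-\delta S_n}\le e^{-\delta M_n}\phi(M_n-S_n).
\]
The probability that $(M_n,M_n-S_n)\in[i,i+1)\times[j,j+1)$ is at most $C_\theta q_ne^{\theta(i+j)}$ for any $\theta>0$. Under B2 it is at most $Cq_n(1+i)(1+j)$, by (\ref{loc}). Summing over $i$ and $j$, we obtain $B_n=O(q_n)$ in cases 1) and 3). In these cases we also get, with $K=2A$,
\[
\lim_{A\to\infty}\limsup_{n\to\infty}q_n^{-1}\EE[\Psi_ne^{-\delta S_n};E_n^c]=0.
\]
To prove convergence it is therefore enough to work on $E_n$, where $e^{-\delta S_n}$ is bounded.

\emph{Step 2: convergence when $\EE[X]=0$.} Let $\mathcal D$ be the class of differences of two probability generating functions. For a generating function $H$, the map $y\mapsto1-H(1-y)$ is concave and nondecreasing, and vanishes at zero. Hence
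\begin{equation}
|D(1-y)-D(1-\beta y)|\le1-\beta,\qquad D\in\mathcal D,\quad y,\beta\in[0,1]. \label{lip}
\end{equation}
For $l<n$ we can write $\Psi_n=D_l(s_l)\prod_{k\le l}g(s_k)$, where $D_l\in\mathcal D$ depends only on $F_{l+1},\ldots,F_n$. For $p\le l$ put
\[
\Psi_{n,p,l}:=D_l\big(1-\min(1,y_pe^{S_l-S_p})\big)\prod_{k\le p}g(s_k).
\]
Since $y_l=y_pe^{S_l-S_p}\prod_{k=p+1}^l\rho_k$, the bounds (\ref{lip}) and (\ref{loss}) give
\begin{equation}
|\Psi_n-\Psi_{n,p,l}|\le3e^A\sum_{k=p+1}^l\psi_k^-(A). \label{lin}
\end{equation}
Take $l=n-p$. Then $S_l=A-z_n-S_p'$, so Lemma \ref{Lends} shows that the sequence $q_n^{-1}\EE[\Psi_{n,p,n-p}e^{-\delta S_n};E_n]$ converges for each $p$. By (\ref{lin}) and Lemma \ref{Lmid}, so does $q_n^{-1}\EE[\Psi_ne^{-\delta S_n};E_n]$.

\emph{Step 3: the lower bound when $\EE[X]=0$.} Note that B3 implies (\ref{off}). On $\{S_n\le0\}$, concavity, (\ref{yn}) and (\ref{loss}) give
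\begin{equation}
\Psi_ne^{-\delta S_n}\ge\phi(-S_n)w_n\ge\phi(-S_n)w_p\Big(1-3e^A\sum_{k=p+1}^n\psi_k^-(A)\Big). \label{low}
\end{equation}
By Lemma \ref{Lloss} there is $x_0>A$ such that $3e^A\EE_z^+[\sum_i\psi_i^+(z)]\le1/2$ for $z\ge x_0$. Integrate (\ref{low}) over $E_n\cap\{z_n\ge x_0\}$. Use Lemma \ref{Lmid} for the terms with $k\le n-p$ and Lemma \ref{Lends} for the rest. Letting $p\to\infty$ and then $K\to\infty$, we obtain
\[
\liminf_{n\to\infty}\frac{B_n}{q_n}\ge\frac{c_0}2V(A)\,\EE_A^-[w_\infty]\int_{x_0}^\infty\phi(z-A)U(z)\,dz.
\]
The right-hand side is positive, and it is infinite if $\bE[\nu^\delta\log^+\nu]=\infty$. This proves 2), and 1) for $\EE[X]=0$.

\emph{Step 4: the lower bound when $\EE[X]<0$.} Here B3 holds. Choose $0<d<d'$ with $\PP(-d'\le X\le-d)>0$. Consider the event that $X_1,\ldots,X_p\in[-d',-d]$ and that the walk $(S_{p+k}-S_p)_{k\le n}$ satisfies $E_n$. For fixed $p$ its probability is of order $q_n$. By (\ref{exp1}), (\ref{exp2}) and (\ref{conv}), the conditional mean of $\sum_{k=p+1}^{p+n}\psi_k^-(A)$, given this event and $F_1,\ldots,F_p$, is at most $Ce^{-bpd}$ for large $n$. Fix $p$ so large that $3e^ACe^{-bpd}\le1/2$ and $pd\ge A$. On our event $w_p>0$, and $-S_{p+n}$ lies in a fixed compact subset of $[0,\infty)$. Hence (\ref{low}) gives $B_{p+n}\ge cq_n$.

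\emph{Step 5: convergence when $\EE[X]<0$.} Assume B3 and B4. We first show that
\[
\bar D(x,\lambda):=\EE[D(F(1-\lambda/m))\,|\,X=x]
\]
has a limit $\bar D(\infty,\lambda)$ as $x\to\infty$, uniformly in $D\in\mathcal D$ and $\lambda\in(0,e^A]$. We have $1-F(1-\lambda/m)=\lambda\rho(F,\lambda/m)$. By (\ref{rho}) and B3, for $m\ge1$,
\[
\EE[1-\rho(F,\lambda/m)\,|\,X]\le C\lambda^b.
\]
By (\ref{lip}), $\bar D(x,\lambda)$ is within $C\lambda^b$ of $D(1-\lambda)$ for $\lambda\le1$, and it is $1$-Lipschitz in $\log\lambda$. It remains to treat a fixed $\lambda$. The last display and monotonicity in $\lambda$ show that the conditional laws of $\log(1-F(1-\lambda/m))$ are tight. They converge by B4. Uniformity in $D$ follows because the functions $t\mapsto D(1-e^t)$ are bounded by one and $1$-Lipschitz.

For $N>A$ let $J:=\min\{i\ge1:X_i'>N\}$. By Lemma \ref{Lends},
\begin{equation}
\lim_{n\to\infty}q_n^{-1}\PP(E_n,J>j)\le C\,\EE[U(K+S_j);L_j\ge-K], \label{J}
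\end{equation}
with $C$ independent of $j$ and $N$. Let $\tau_x$ be the first time that $S$ goes below $-x$. Wald's identity gives $U(x)=\EE[\tau_x]/\EE[\tau_0]$. The expectation in (\ref{J}) thus equals $\EE[(\tau_K-j)^+]/\EE[\tau_0]$, which tends to zero as $j\to\infty$. So it suffices to treat the event $E_n\cap\{J=j\}$ for fixed $j$ and large $N$.

On this event replace $\Psi_n$ by $\Psi_{n,p,n-j}$, where $p\ge j$. The terms of (\ref{lin}) with $k\le n-p$ are controlled by Lemma \ref{Lmid}. Each of the other terms, of which there are fewer than $p$, is independent of $X_j'$. By (\ref{exp1}) and Lemma \ref{LQ} it contributes at most $Cq_n\PP(X>N)$. The error divided by $q_n$ is therefore small if first $p$ and then $N$ is taken large. Now
\[
\Psi_{n,p,n-j}=D\big(F_j'(1-\lambda e^{-X_j'})\big)\prod_{k\le p}g(s_k),\qquad \lambda:=y_pe^{S_{n-j+1}-S_p}\le e^A.
\]
Here $D\in\mathcal D$ depends only on $F_1',\ldots,F_{j-1}'$, and $S_{n-j+1}=A-z_n-S_{j-1}'$. Average over $F_j'$, given $X_j'$ and the other offspring laws. This replaces the first factor by $\bar D(\infty,\lambda)$, with an error that is uniformly small for large $N$. Finally, $I\{J=j\}=I\{J>j-1\}-I\{J>j\}$, and Lemma \ref{Lends} applies to both resulting terms. Thus $B_n/q_n$ is eventually within any prescribed distance of a convergent sequence, and 1) is proved.

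\emph{Step 6: proof of 3).} Fix a small $\varepsilon>0$. On $E_n\cap\{\prod_{k\le n}\rho_k<\varepsilon\}$ we have $\Psi_n\le1-B(1-\varepsilon e^A)$, which tends to zero with $\varepsilon$. It remains to show that $E_n\cap\{\prod_{k\le n}\rho_k\ge\varepsilon\}$ has probability $o(q_n)$.

Put $d:=\log(2/\varepsilon)$ and $\chi(F,u):=\PP(\Lambda\ge u+d\,|\,F)$. On the event in question $y_{k-1}\ge\varepsilon e^{S_{k-1}}$, so (\ref{rho}) gives $1-\rho_k\ge\chi(F_k,z_k)/2$. Hence
\[
\sum_{i\le n}\chi(F_i',z_n+S_{i-1}')\le2\log(1/\varepsilon).
\]
Apply Lemma \ref{Lends} to the first $j$ terms and let $j\to\infty$. We see that it is enough to prove, for every $z\ge0$, that
\begin{equation}
\sum_{i\ge1}\chi(F_i,z+S_{i-1})=\infty\qquad\PP_z^+\text{-a.s.} \label{div}
\end{equation}
Given the past, with $z+S_{i-1}=u$, the $i$th term has conditional mean
\[
\frac{\EE[U(u+X);X\ge-u,\ \Lambda\ge u+d]}{U(u)}\ge c\big(\chi_0(u)-\PP(X<-u/2)\big),
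\]
where
\[
\chi_0(u):=\EE\Big[1+\frac{X^+}{1+u};\ \Lambda\ge u+d\Big]
\]
is nonincreasing. By (\ref{Gr}), $\sum_ie^{-\delta(z+S_i)/2}$ has finite $\PP_z^+$-mean. L\'evy's conditional Borel--Cantelli lemma therefore reduces (\ref{div}) to the a.s. divergence of $\sum_i\chi_0(z+S_i)$.

Suppose that this sum is bounded by a constant on an event $\mathcal A$ of positive probability. By Theorem 1.1 of \cite{CC}, under $\PP_z^+$ the rescaled walk converges to the stable process conditioned to stay positive. In particular $(z+S_i)/a_i$ is tight. So there is $H<\infty$ with $\PP_z^+(\mathcal A,\ z+S_i\le Ha_i)\ge\PP_z^+(\mathcal A)/2$ for all $i\ge1$. Taking expectations on $\mathcal A$ gives $\sum_i\chi_0(Ha_i)<\infty$.

Let $N(\lambda)$ be the number of $i\ge1$ with $Ha_i+d\le\lambda$. By (\ref{aV}) and the subadditivity of $V$, $N(\lambda)\ge c\lambda V(\lambda)$ for large $\lambda$. Since
\[
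\sum_i\chi_0(Ha_i)\ge\EE\Big[N(\Lambda)\Big(1+\frac{X^+}{1+\Lambda}\Big)\Big],
\]
we obtain (\ref{off}), a contradiction. \qed

\subsection{Intermediate and strongly subcritical cases}

Here only the divergence of $\Theta=\sum_nt_n$ is needed, so a crude bound suffices.

\begin{lemma}\label{Lone}
If $\delta=1$ and $\EE[\Lambda V(\Lambda)]<\infty$, then $t_n\ge c/n$.
\end{lemma}

\textbf{Proof} By concavity $1-g(s_n)\ge(1-g(0))y_n$, so (\ref{yn}) gives $t_n\ge c\,\EE[w_n]$. By the Cauchy--Schwarz inequality,
\[
\EE[w_n]\ge\EE_0^-\Big[\frac{w_\infty}{V(-S_n)}\Big]\ge\frac{\big(\EE_0^-[\sqrt{w_\infty}]\big)^2}{\EE_0^-[V(-S_n)]}.
\]
The numerator is positive by Lemma \ref{Lloss}. Since $V$ is subadditive and $V\ge1$, we have $\EE_0^-[X_k^-]\le\EE[X^-(1+V(X^-))]<\infty$ for all $k$. The denominator is therefore at most $Cn$. \qed

\section{Proofs of Theorems \ref{T1} and \ref{T2}}

For regularly varying $t_n$, the case $\Theta=1$ could now be finished with the strong renewal theorem \cite{Don}. The next lemma also covers the general case.

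\begin{lemma}\label{Lren}
Let $(f_n)$ and $(t_n)$ be probability distributions on $\{1,2,\ldots\}$ with $t_1>0$ and $t_n\sim\ell f_n$, where $0<\ell<\infty$. Let $v(s):=1/(1-f(s))$, $u(s):=1/(1-t(s))$ and $\sigma_n:=v_0+\ldots+v_n$. Suppose that $v_n$ is nonincreasing and tends to zero, that $f_n=o(v_n)$, and that $nv_n\ge\kappa\sigma_{n-1}$ for some $\kappa>0$ and all $n\ge1$. Then $u_n\sim v_n/\ell$.
\end{lemma}

\textbf{Proof} The assumptions give $v_n\asymp\sigma_n/n$, $\sigma_n=o(n)$ and $\sigma_n/\sigma_{n-1}\ge1+\kappa/n$. Hence
\begin{equation}
\sigma_k\le C(k/n)^\kappa\sigma_n\quad(1\le k\le n),\qquad v_n^{*i}\asymp\sigma_n^i/n\quad\text{for each }i\ge1. \label{sig}
\end{equation}
The second relation follows from $\binom{n+i-1}{i-1}v_n^i\le v_n^{*i}\le i\,v_{\lceil n/i\rceil}\sigma_n^{i-1}$.

For complex $|s|<1$ let $N:=\lceil1/|1-s|\rceil$. Summation by parts gives
\[
|v(s)|\le\sigma_N+2v_N/|1-s|\le3\sigma_N.
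\]
Also $\sum_kf_k|1-s^k|\le C(1-f(e^{-1/N}))\le C/\sigma_N$. Consequently, as $s\to1$,
\[
\frac{v(s)}{u(s)}-\ell=v(s)\sum_k(t_k-\ell f_k)(1-s^k)\to0,
\]
since each fixed $k$ contributes $O(\sigma_N/N)$. Away from $s=1$ both $u(s)$ and $v(s)$ are bounded.

Choose an integer $j$ with $j\kappa>1$. For $s=e^{-1/n+\mathrm i\theta}$, $|\theta|\le\pi$, the first bound in (\ref{sig}) gives $|v(s)|\le C\sigma_n(1+n|\theta|)^{-\kappa}$. Thus $\int_{-\pi}^\pi|v(s)|^jd\theta\le C\sigma_n^j/n$. Moreover $\sigma_n^j/n\to\infty$. Cauchy's formula now gives $u_n^{*j}-\ell^{-j}v_n^{*j}=o(\sigma_n^j/n)$, that is, $u_n^{*j}\sim\ell^{-j}v_n^{*j}$.

We descend from $j$ to $1$. Differentiating $u(s)^i$ and $v(s)^i$ gives the standard identities
\[
nu_n^{*i}=i\sum_{k=1}^nkt_k\,u_{n-k}^{*(i+1)},\qquad nv_n^{*i}=i\sum_{k=1}^nkf_k\,v_{n-k}^{*(i+1)}.
\]
Suppose that $u_n^{*(i+1)}\sim\ell^{-i-1}v_n^{*(i+1)}$. In both sums, a term with fixed $k$ is $O(\sigma_n^{i+1}/n)$, and a term with fixed $n-k$ is $o(nv_n)$. These are negligible compared with $nv_n^{*i}\asymp\sigma_n^i$. When $k$ and $n-k$ are both large, the ratio of corresponding terms is close to $\ell^{-i}$. Hence $u_n^{*i}\sim\ell^{-i}v_n^{*i}$. \qed

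Since our $W_0$ is more general than that of \cite{DLVZ}, we recall why (\ref{ren}) holds. Let $A_n(s):=\bE[1-s^{W_n}]$. As $\eta_n$ is independent of $T_n$,
\[
A_n(s)=(1-g(s))R_n+g(s)\bE[A_{n-1}(F(s))],\qquad R_n=\bE[A_{n-1}(F(0))].
\]
Iterating down to $A_0=1-g^*$ gives (\ref{ren}). Equivalently,
\begin{equation}
\sum_{n\ge1}\gamma^{-n}R_ns^n=t^*(s)u(s),\qquad u(s):=\frac1{1-t(s)}. \label{gf}
\end{equation}
Points 1) and 2) of Theorem \ref{T1} follow from this equation by the method of \cite{LVZ}.

\medskip
\textbf{Proof of Point 1)} For $0<\theta<\delta$ we have $1-g(s_n)\le\bE[\eta^\theta]e^{\theta S_n}$, and likewise for $g^*$. Letting $\theta\uparrow\delta$, we see that $h(s)$ and $h^*(s)$ converge for $|s|<\gamma^{-1}$. The same bound shows that $\prod_kg(s_k)>0$ a.s. on $\{X_1<0\}$, so
\[
h(1)=1-\bE\Big[\prod_{k\ge1}g(s_k)\Big]<1.
\]
If $h(\gamma^{-1})=\Theta>1$, the root $r$ therefore exists and is unique. The distribution $(h_kr^k)$ has finite mean, and $h_1>0$. The discrete renewal theorem \cite[Vol.~I, XIII.10]{Fel}, applied to $r^nR_n$, gives the asymptotics. The last assertion follows from Lemma \ref{Lone}.

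\medskip
\textbf{Proof of Point 2)} If $\EE[X]=0$ or B4 holds, Theorem \ref{TB} gives $t_n\sim c_1q_n$ and $t_n^*\sim c_2q_n$ with $c_1,c_2>0$. Since $t(1)=\Theta<1$, relations (\ref{gf}), (\ref{cnw}) and (\ref{conv}) yield
\begin{equation}
\frac{R_n}{\gamma^nq_n}\to\frac{c_2}{1-\Theta}+\frac{c_1t^*(1)}{(1-\Theta)^2}. \label{const}
\end{equation}
By Lemma \ref{Lq}, $\bP(S_n\ge0)=\gamma^n\EE[e^{-\delta S_n};S_n\ge0]\sim\gamma^nnq_n/\delta$. This proves (\ref{as2}).

Suppose now that $c_1,c_2\ge0$ are only the finite upper limits of $t_n/q_n$ and $t_n^*/q_n$. Then the right-hand side of (\ref{const}) still bounds the upper limit of the left-hand side. To see this, replace $t_n$ and $t_n^*$ for $n>n_0$ by $(c_1+\varepsilon)q_n$ and $(c_2+\varepsilon)q_n$, and let $n_0\to\infty$ and then $\varepsilon\to0$. Together with $\gamma^{-n}R_n\ge t_n^*$, this gives the order of $R_n$ without B4.

\medskip
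\textbf{Proof of Point 3)} Let $v_n:=\PP(S_1<0,\ldots,S_n<0)$. If $\EE[X]<0$, then $v_n$ has a positive limit. The walk is transient, so $\sum_nnt_n\le C\sum_n\EE[e^{-|S_n|}]<\infty$. The renewal theorem gives $\gamma^{-n}R_n\to t^*(1)/\sum_kkt_k$, which is (\ref{as3}).

Now let $\EE[X]=0$, and let $f_n$ be as in Lemma \ref{LQ}. By duality and the Sparre Andersen identity,
\[
v(s)=\frac1{1-f(s)}=\exp\Big\{\sum_{k\ge1}\frac{s^k}k\PP(S_k<0)\Big\}.
\]
We check the assumptions of Lemma \ref{Lren}. The walk oscillates, so $v_n\downarrow0$ and $\sigma_n\to\infty$. Theorem \ref{TB} and Lemma \ref{LQ} give $t_n\sim\ell f_n$. For fixed $k$ we have $v_n\ge\sum_{i\le k}v_if_{n-i}\sim\sigma_kf_n$, whence $f_n=o(v_n)$. Differentiating the identity above gives $nv_n=\sum_{k=1}^n\PP(S_k<0)v_{n-k}$. It remains to show that $\kappa:=\inf_k\PP(S_k<0)$ is positive.

Let $\mu(\theta):=\EE[e^{-\theta X}-1+\theta X]$. For small $\theta>0$ we have $\mu(2\theta)\le C\mu(\theta)$. Indeed, on $\{X\ge0\}$ doubling $\theta$ multiplies the integrand by at most $4$, while the part over $\{X<0\}$ is of exact order $\theta^2$. For large $k$ choose $\theta$ with $\mu(\theta)=1/k$. Then $\EE[e^{-\theta S_k}]\ge2$ and $\EE[e^{-2\theta S_k}]\le e^C$, so
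\[
1\le\EE[e^{-\theta S_k};S_k<0]\le e^{C/2}\,\PP(S_k<0)^{1/2}.
\]
Thus $\kappa>0$, and Lemma \ref{Lren} gives $u_n\sim v_n/\ell$.

The identity $\sum_{k\le n}f_k(v_{n-k}-v_n)=v_n\sum_{k>n}f_k$ has nonnegative terms, and $f_1>0$. Hence $v_{n-1}\sim v_n$, and so $u_{n-1}\sim u_n$. Since $u_n=\sum_{k\le n}t_ku_{n-k}$, it follows that for fixed $k_0$
\[
\frac1{u_n}\sum_{k_0<k\le n}t_ku_{n-k}\to\sum_{k>k_0}t_k.
\]
As $t_k^*=O(t_k)$, we conclude from (\ref{gf}) that
\[
\gamma^{-n}R_n=\sum_{k\le n}t_k^*u_{n-k}\sim\frac{t^*(1)}{\ell}\,v_n.
\]
This is (\ref{as3}).

Under B2 we have $q_n\sim C/(na_n)$, which gives the stated form of (\ref{as2}). Also $\sum_{k>n}f_k\sim C/a_n$. Karamata's Tauberian theorem and the monotonicity of $v_n$ then give $v_n\sim Ca_n/n$. \qed

\textbf{Proof of Theorem \ref{T2}} By Theorem \ref{TB}, if only (\ref{off}) fails, then $t_n$ and $t_n^*$ are $o(q_n)$. If only (\ref{imm}) fails, then $t_n/q_n\to\infty$ and $t_n^*=O(q_n)$.

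Let $\Theta<1$. In the first case the upper bound in (\ref{const}) gives $R_n=o(\gamma^nq_n)$. In the second case $\gamma^{-n}R_n\ge t_1^*t_{n-1}$ gives $R_n/(\gamma^nq_n)\to\infty$.

Let $\Theta=1$. If (\ref{as3}) held, then
\[
\frac{t^*(s)u(s)}{v(s)}=t^*(s)\,\frac{\sum_kf_k(1-s^k)}{\sum_kt_k(1-s^k)}
\]
would have a finite positive limit as $s\uparrow1$. But $0<t^*(1)<\infty$ and $\sum_kkf_k=\infty$, while $t_k/f_k$ tends to zero or to infinity. The limit is therefore infinite or zero. \qed

\textbf{Proof of Remark \ref{Rem}} If $\EE[X]=0$ and $\EE[X^2]<\infty$, the ascending ladder height has finite mean, so $V(x)\asymp1+x$. Then (\ref{off}) is equivalent to $\EE[\Lambda^2]<\infty$, and hence to $\EE[\log^2\hat\xi]<\infty$. This is the stated condition.

Now let $\delta<1$ and $g(s)=e^{-\lambda(1-s)}$. By (\ref{yn}),
\[
t_n\le\lambda\,\EE\big[e^{-\delta M_n-(1-\delta)(M_n-S_n)}\big],
\]
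which is summable by (\ref{Sp}). So $\Theta$ is continuous in $\lambda$ and tends to zero as $\lambda\to0$. As $\lambda\to\infty$ we have $\Theta\ge t_1\to\gamma^{-1}>1$. The intermediate value theorem completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{ABKV} V.I. Afanasyev, C. B\"oinghoff, G. Kersting, V.A. Vatutin, Limit theorems for weakly subcritical branching processes in random environment. J. Theoret. Probab. 25 (2012); arXiv:1001.1672.

\bibitem{Aid} E. A\"id\'ekon, Convergence in law of the minimum of a branching random walk. Ann. Probab. 41 (2013).

\bibitem{BV} V. Bansaye, V. Vatutin, On the survival probability for a class of subcritical branching processes in random environment. Bernoulli 23 (2017); arXiv:1307.3963.

\bibitem{BD} J. Bertoin, R.A. Doney, On conditioning a random walk to stay nonnegative. Ann. Probab. 22 (1994).

\bibitem{CC} F. Caravenna, L. Chaumont, Invariance principles for random walks conditioned to stay positive. Ann. Inst. H. Poincar\'e Probab. Statist. 44 (2008); arXiv:math/0602306.

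\bibitem{Chen} X. Chen, A necessary and sufficient condition for the nontrivial limit of the derivative martingale in a branching random walk. Adv. in Appl. Probab. 47 (2015).

\bibitem{CNW} J. Chover, P. Ney, S. Wainger, Functions of probability measures. J. Analyse Math. 26 (1973).

\bibitem{DS} D. Denisov, V. Shneer, Asymptotics for the first passage times of L\'evy processes and random walks. J. Appl. Probab. 50 (2013).

\bibitem{Don} R.A. Doney, One-sided local large deviation and renewal theorems in the case of infinite mean. Probab. Theory Related Fields 107 (1997).

\bibitem{DLVZ} E. Dyakonova, D. Li, V. Vatutin, M. Zhang, Branching processes in random environment with immigration stopped at zero. J. Appl. Probab. 57 (2020); arXiv:1905.03535.

\bibitem{Erd} P. Erd\H{o}s, On a lemma of Littlewood and Offord. Bull. Amer. Math. Soc. 51 (1945).

\bibitem{Fel} W. Feller, An Introduction to Probability Theory and Its Applications, Vols. I and II. Wiley, 1968 and 1971.

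\bibitem{Gia} G. Giacomin, Random Polymer Models. Imperial College Press, 2007.

\bibitem{Hir} K. Hirano, Determination of the limiting coefficient for exponential functionals of random walks with positive drift. J. Math. Sci. Univ. Tokyo 5 (1998).

\bibitem{Jan} S. Janson, Simply generated trees, conditioned Galton--Watson trees, random allocations and condensation. Probab. Surv. 9 (2012).

\bibitem{LVZ} D. Li, V. Vatutin, M. Zhang, Subcritical branching processes in random environment with immigration stopped at zero. J. Theoret. Probab. 34 (2021), 874--896; arXiv:1906.09590.

\bibitem{Shk} A. Shklyaev, Survival probability of Markov linear recurrence sequence in a random environment: subcritical case. arXiv:2606.07194 (2026).

\bibitem{Spi} F. Spitzer, A combinatorial lemma and its application to probability theory. Trans. Amer. Math. Soc. 82 (1956).

\bibitem{Sto} C. Stone, On local and ratio limit theorems. Proc. Fifth Berkeley Sympos. Math. Statist. Probab., Vol. II, Part 2 (1967).

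\bibitem{VD} V.A. Vatutin, E.E. Dyakonova, Subcritical branching processes in random environment with immigration: survival of a single family. Teor. Veroyatnost. i Primenen. 65 (2020), 671--692.

\bibitem{VZ} V. Vatutin, X. Zheng, Subcritical branching processes in a random environment without the Cramer condition. Stochastic Process. Appl. 122 (2012); arXiv:1110.1523.

\bibitem{Zub} A.M. Zubkov, Life-periods of a branching process with immigration. Theory Probab. Appl. 17 (1972).

\end{thebibliography}

\end{document}
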